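\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\gap}{gap}
\title{The Degree of Symmetric Boolean Functions:\\
A Short Proof of the Cube-Root Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the recent theorem of Sun and Wang that the real
  degree of a nonconstant symmetric Boolean function on $n$ variables is
  $n-O(n^{1/3}(\log n)^{2/3})$. The same argument gives a more general
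  statement. If a polynomial takes integer values of modulus at most $H$ on
  $\{0,\ldots,n\}$, where $H>n$, then its degree is either
  $O(n^{1/3}(\log H)^{2/3})$ or at least $n-O(n^{1/3}(\log H)^{2/3})$.

  We multiply the generating polynomial of the values by an integer polynomial
  of small norm and least degree that creates a long central run of zero
  coefficients. Two estimates for the Fourier coefficients of such products,
  one from below and one from above, force this degree to be small. The tools
  are the pigeonhole principle, Chebyshev polynomials and textbook complex
  analysis. No determinants or algebraic number theory are needed.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}
A real function on $\{0,1\}^n$ agrees with exactly one multilinear polynomial,
and its \emph{degree} is the degree of that polynomial. A Boolean function can
depend on all its variables and still have degree $O(\log n)$. Nisan and
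Szegedy~\cite{NS94} asked how small the degree can be when the function is
symmetric and nonconstant.

Such a function has the form $F(x_1+\cdots+x_n)$, for a nonconstant
$F:\{0,\ldots,n\}\to\{0,1\}$. By uniqueness, its multilinear polynomial is a
linear combination of elementary symmetric polynomials, and the $j$th of these
equals $\binom{x_1+\cdots+x_n}j$ on the cube. So the function has the same
degree as the polynomial $q_F$ of least degree that interpolates $F$. Since
$q_F^2-q_F$ has $n+1$ zeros, $\deg q_F>n/2$. The quantity of interest is the
largest \emph{deficit},
\[
  \Delta(n)=\max_{F\text{ nonconstant}}\,(n-\deg q_F).
\]

Von zur Gathen and Roche~\cite{GR97} showed that $\Delta(n)\le n+1-p$ for
every prime $p\le n+1$, and conjectured that $\Delta(n)\le3$. With the
prime-gap theorem of Baker, Harman and Pintz~\cite{BHP01}, their inequality
gives $\Delta(n)=O(n^{0.525})$. Cohen, Shpilka and Tal~\cite{CST17} extended
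the question to polynomials with a larger range of integer values.

Sun and Wang~\cite{SW26} recently reached the exponent $1/3$ without using
prime gaps. Theirs is the only earlier proof of this bound that we know, and
it is long. It extracts a rational recurrence from vanishing Hankel
determinants and then studies the characteristic roots. Roots away from the
unit circle are moved by a rational filter, which is controlled through model
spaces. Roots near $-1$ are counted by a second determinant argument. A
separate case, in which the recurrence holds on a long interval, rests on
Voutier's form of Dobrowolski's height bound.

\subsection{Main result}
We give a short, self-contained proof of their theorem.

\begin{theorem}[Sun--Wang]\label{thm:main}
  For some absolute constant $C$ and all $n\ge1$, we have
  $\Delta(n)\le Cn^{1/3}(\log n)^{2/3}$.
\end{theorem}

The proof uses only that the values of $F$ are integers of moderate size, so
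it gives the following at no extra cost.

\begin{theorem}[No intermediate degrees]\label{thm:general}
  For some absolute constant $C$, the following holds. Let $H>n\ge1$ be
  integers, and put $R=Cn^{1/3}(\log H)^{2/3}$. If $q\in\R[X]$ takes integer
  values of modulus at most $H$ at $0,\ldots,n$, then $\deg q\le R$ or
  $\deg q\ge n-R$.
\end{theorem}

Several ideas below come from~\cite{SW26}. These are the M\"obius coordinate
(their Lemma~3.3), an integer annihilator found by pigeonhole (Lemma~5.1), and
Jensen's formula as a bound on its zeros near a point (Lemma~5.7). From their
Section~9 we take the plan of isolating the first failure of a recurrence with
a polynomial test, cancelling nearby roots exactly and prescribing high-order
contact at two saddle points. Our test is a product of shifted Chebyshev
polynomials, adapted from Sherstov's approximation of
AND~\cite[Lemma~4.4 and Theorem~4.5]{She18}, which refines that of Kahn,
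Linial and Samorodnitsky~\cite{KLS96}. In the background is the classical
principle that an integer sequence with a hole in its spectrum satisfies a
recurrence; see~\cite{Car21,BSW17}.

Two changes make the proof short. First, we divide by the annihilator only
inside one small disk. Outside it we use the trivial bound on the original
sequence, so we never extend the recurrence or locate its other roots. Second,
we choose the annihilator of least degree, and prove one estimate that applies
both to it and to any competitor. Minimality then does the work of the
determinants, the refined root count and the height bound.

\subsection{Corollaries}
The consequences of Theorem~\ref{thm:main} for minimum Fourier degree,
resilient functions and zeros at one are given
in~\cite[Section~1.2]{SW26}. Theorem~\ref{thm:general} adds one for larger
ranges. Cohen, Shpilka and Tal~\cite{CST17} proved the next statement for
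$a<1.475$, with $n-o(n)$ as the second alternative. For larger $a$, their
second alternative is about $n/3$.

\begin{corollary}\label{cor:range}
  Fix $a\ge1$, and let $n$ be large in terms of $a$. A polynomial that maps
  $\{0,\ldots,n\}$ into $\Z\cap[-n^a,n^a]$ has degree at most $a$ or at least
  $n-O_a(n^{1/3}(\log n)^{2/3})$.
\end{corollary}
\begin{proof}
  By Theorem~\ref{thm:general}, we may assume that the degree $D$ satisfies
  $1\le D\le\sqrt n/4$. The $D$th difference with step $s=\lfloor n/D\rfloor$
  is $s^D$ times the $D$th difference with step one, which is a nonzero
  integer. Hence $s^D\le2^Dn^a$, and so $(n/(4D))^D\le n^a$. This gives
  $D\le2a$, and then $D\le a$ for large $n$.
\end{proof}

\subsection{Open problems}
We do not improve the exponent $1/3$, and the conjecture of von zur Gathen and
Roche remains open. One may also ask whether Theorem~\ref{thm:general} holds
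with $R=(\log H)^{O(1)}$. That would bound $\Delta(n)$ by a power of $\log n$.

\subsection{Organization}
After an overview in Section~\ref{sec:overview} and the notation in
Section~\ref{sec:preliminaries}, we prove the two estimates in
Sections~\ref{sec:lower} and~\ref{sec:upper}. They are independent of each
other, and Section~\ref{sec:main} combines them.

\section{Overview of the proof}\label{sec:overview}
This section is an informal guide. Let $n=2N$, move the grid to
$\{-N,\ldots,N\}$, and suppose that $\deg q\le n-r$. Put $\ell=\log H$ and
$U(z)=\sum_{|k|\le N}(-1)^kq(k)z^k$. The coefficients of a Laurent polynomial
$W$ define a symmetric function on the cube, whose Fourier coefficients at
level $j$ have a common value $\widehat W(j)$. The degree hypothesis gives
$\widehat U(j)=0$ for $j<r$.

\subsection{Two estimates}
The \emph{gap} of $W$ is the least $|k|$ for which $z^k$ occurs in $W$. By
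pigeonhole, some integer polynomial $A$ of degree $O(t)$ and small norm gives
$AU$ a gap of at least $t$. Let $\beta_t$ be the binomial probability at
distance $t$ from the center.
\begin{enumerate}
  \item \emph{From below} (Section~\ref{sec:lower}). Suppose that $W$ has
    integer coefficients, small norm and gap exactly $t$. Then some
    $\widehat W(j)$ with $j=O(\ell n/t)$ is not much smaller than $\beta_t$.
  \item \emph{From above} (Section~\ref{sec:upper}). Suppose that $A$ has
    degree $d$ and that $AU$ has gap at least $t$, where $t$ is at most a
    small multiple of $nr/d$. Then the low-level coefficients of $BU$ are much
    smaller than $\beta_t$, for \emph{every} $B$ of small norm and degree at
    most $d$.
\end{enumerate}

\subsection{A multiplier of least degree}
Take $A$ of least degree $d$ such that the gap of $AU$ is at least a threshold
$t_0$ of order $\ell n/r$, and suppose that $d>r/4$. The two estimates with
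$B=A$ show that the gap of $AU$ is in fact much larger, of order at least
$nr/d$. Now take $B$ of degree below $d$ from the pigeonhole principle. The
same two estimates show that the gap of $BU$ is also at least $t_0$, against
the choice of $A$.

Hence $d\le r/4$. Multiplication by $A$ then preserves half of the deficit
exactly, and the lower estimate shows that $A$ annihilates the whole sequence.
This forces $\deg q<d$.

\subsection{Parameters}
The upper estimate works in a disk of radius $\rho\approx r/d$, and $d=O(t_0)$
gives $\rho\gtrsim r^2/(\ell n)$. We need the three ratios $\rho r/\ell$,
$n\rho^2/r$ and $\rho n/t_0$ to be large. Each is at least a constant times
$r^3/(n\ell^2)$, which accounts for the bound $n^{1/3}\ell^{2/3}$.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Conventions}
Logarithms are natural. The positive constants $c,C_1$ and the constants
implied by $O(\cdot)$ are absolute, and $c$ may change from line to line. A
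function is holomorphic on a closed disk if it is so on a neighborhood. Until
Section~\ref{sec:conclusion}, $n=2N$ is even and positive,
$H\ge\max(n+1,8)$ is an integer, and $\ell=\log H$.

For a nonzero real Laurent polynomial $W(z)=\sum_kw_kz^k$, put
\[
  \|W\|_1=\sum_k|w_k|,\qquad \gap(W)=\min\{|k|:w_k\ne0\}.
\]
Let $\epsilon_1,\ldots,\epsilon_n$ be independent uniform signs, let
$K=(\epsilon_1+\cdots+\epsilon_n)/2$, and put
$\beta_k=\Pr[K=k]=2^{-n}\binom n{N+k}$. For $0\le k<N$ we have
$\beta_{k+1}/\beta_k=1-\frac{2k+1}{N+k+1}\le e^{-(2k+1)/n}$. Therefore
\begin{equation}\label{eq:decay}
  \beta_k\le\beta_t\,e^{-(k^2-t^2)/n}\qquad(0\le t\le|k|\le N).
\end{equation}

\subsection{Fourier coefficients}
The function $\epsilon\mapsto w_K$ is symmetric, so its $\binom nj$ Fourier
coefficients at level $j$ all equal
\[
  \widehat W(j)=\E[\epsilon_1\cdots\epsilon_j\,w_K].
\]
A level $j$ is always an integer with $0\le j\le n$. We write
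\[
  z(x)=\frac{1-x}{1+x}.
\]
Then $|z(x)|\le1$ when $\operatorname{Re}x\ge0$, and
$z(iy)=e^{-2i\arctan y}$ for real $y$. In this parametrization, normalized arc
length on the unit circle is $dy/(\pi(1+y^2))$.

\begin{lemma}[Fourier coefficients]\label{lem:fourier}
  Let $W(z)=\sum_kw_kz^k$ be a real Laurent polynomial.
  \begin{enumerate}
    \item[(a)] If $w_k=(-1)^kq(k)$ for $|k|\le N$, where $q$ is a polynomial,
      then $\widehat W(j)=0$ for $j<n-\deg q$.
    \item[(b)] If $\psi$ is a real polynomial of degree at most $m$, then
      \[
        \bigl(\E[\psi(K)w_K]\bigr)^2\le
        \E[\psi(K)^2]\sum_{j\le m}\binom nj\widehat W(j)^2 .
      \]
    \item[(c)] For every level $j$,
      \[
        \widehat W(j)=\frac1{\pi i}\int_{-i\infty}^{i\infty}
        \frac{x^j\,W(z(x))}{(1-x^2)^{N+1}}\,dx .
      \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Since $(-1)^K=(-1)^N\epsilon_1\cdots\epsilon_n$, we have
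  $\widehat W(j)=\pm\E[\epsilon_{j+1}\cdots\epsilon_n\,q(K)]$. This vanishes
  because $q(K)$ has degree below $n-j$ in the signs.

  (b) The function $\psi(K)$ has no Fourier coefficients above level $m$.
  Apply Parseval's identity and Cauchy--Schwarz.

  (c) The number $\widehat W(j)$ is the constant term of
  $W(z)\,\E[\epsilon_1\cdots\epsilon_jz^{-K}]$, which is its mean over the
  unit circle. By independence, for $z=z(x)$,
  \[
    \E[\epsilon_1\cdots\epsilon_jz^{-K}]
    =z^{-N}\Bigl(\frac{1-z}2\Bigr)^j\Bigl(\frac{1+z}2\Bigr)^{n-j}
    =\frac{x^j}{(1-x^2)^N}.\qedhere
  \]
\end{proof}

\subsection{Multipliers}\label{sec:multipliers}
Fix an integer $1\le r\le n$ and a nonzero real polynomial $q$ of degree at
most $n-r$ whose values at $-N,\ldots,N$ are integers of modulus at most $H$.
Put
\[
  U(z)=\sum_{|k|\le N}(-1)^kq(k)z^k .
\]
Then $U\ne0$ and $\|U\|_1\le H^2$. By Lemma~\ref{lem:fourier}(a),
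\begin{equation}\label{eq:vanishing}
  \widehat U(j)=0\qquad(j<r).
\end{equation}
A \emph{multiplier} is a nonzero polynomial $A\in\Z[z]$ with $\|A\|_1\le H^4$.
For every multiplier, $AU$ is nonzero, has integer coefficients and satisfies
$\|AU\|_1\le H^6$. The following is an instance of Siegel's lemma.

\begin{lemma}[Creating a gap]\label{lem:siegel}
  For every integer $1\le t\le N$, there is a multiplier $A$ with $\deg A<4t$
  and $\gap(AU)\ge t$.
\end{lemma}
\begin{proof}
  Put $M=8tH$. There are $M^{4t}$ polynomials of degree below $4t$ with
  coefficients in $\{0,\ldots,M-1\}$. In their products with $U$, each
  coefficient is an integer of modulus at most $4tH(M-1)$, so it takes at most
  $M^2$ values. Since $M^{2(2t-1)}<M^{4t}$, two of the products agree at all
  exponents $|k|<t$. Let $A$ be the difference of the two polynomials. Then
  $\|A\|_1\le4tM=32t^2H\le8H^3\le H^4$.
\end{proof}

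\section{The lower estimate}\label{sec:lower}
The edge of a gap carries a nonzero integer, and a polynomial of low degree
can isolate it. This section does not involve $q$ or $r$.

\begin{proposition}[Lower estimate]\label{prop:lower}
  Assume $\ell\le n$. Let $W$ be a Laurent polynomial with integer
  coefficients, with $\|W\|_1\le H^6$ and $\gap(W)=t$, where $1\le t\le N$.
  Let $\rho\ge t/n$, put $S=n\rho^2$, and let $m$ be a real number with
  $300\ell n/t\le m\le S$. Then, for some $j\le m$,
  \[
    |\widehat W(j)|\ge\beta_t\,\rho^j\Bigl(\frac m{6S}\Bigr)^m .
  \]
\end{proposition}
\begin{proof}
  \emph{Step 1: the test.} Put $J=\lceil8\ell\rceil\le9\ell$,
  $b=\lceil15n/t\rceil\le16n/t$ and $D=bJ$, so that $2D+1\le m$. Let $T_b$ be
  the Chebyshev polynomial of degree $b$, and put
  \[
    P(s)=T_b\Bigl(1+\frac s{2Dn}\Bigr)-1,\qquad
    \varphi(k)=\prod_{\nu=1}^J
    \frac{P\bigl((t+\nu)^2-k^2\bigr)}{P\bigl((t+\nu)^2-t^2\bigr)} .
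  \]
  Recall that $|T_b(y)|\le1$ for $|y|\le1$, that $|T_b(y)|\le(2|y|)^b$ for
  $|y|\ge1$, and that $T_b$ is convex on $[1,\infty)$ with $T_b(1)=1$ and
  $T_b'(1)=b^2$. Hence $P(0)=0$ and, for $s\ge0$,
  \begin{equation}\label{eq:chebyshev}
    \frac{bs}{2Jn}\le P(s)\le\Bigl(2+\frac s{Dn}\Bigr)^b,\qquad
    |P(-s)|\le2e^{s/(2Jn)} .
  \end{equation}
  The polynomial $\varphi$ has degree $2D$, equals one at $\pm t$, and
  vanishes at the integers with $t<|k|\le t+J$.

  \emph{Step 2: its size.} By \eqref{eq:chebyshev}, the $\nu$th denominator is
  at least $b\nu t/(Jn)\ge15\nu/J$. So the product of the denominators is at
  least $(15/e)^J\ge(2e)^J$. For $|k|>t+J$, the product of the numerators has
  modulus at most $2^Je^{(k^2-t^2)/(2n)}$. With $e^{-J}\le H^{-8}$ and
  \eqref{eq:decay}, this gives
  \begin{equation}\label{eq:outside}
    |\varphi(k)|\le H^{-8}\sqrt{\beta_t/\beta_k}
    \qquad(k\in\Z,\ t<|k|\le N).
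  \end{equation}
  For $|k|\le t$, the arguments in the numerators lie in $[0,2t^2+2J^2]$. Here
  $t^2/n\le S$. Also $2J^2\le Dn$, because $J\le9n$ and $b\ge30$. Thus
  \begin{equation}\label{eq:inside}
    |\varphi(k)|\le\Bigl(3+\frac{2S}D\Bigr)^D\le\Bigl(\frac{5S}D\Bigr)^D
    \le\Bigl(\frac{10S}m\Bigr)^{m/2}\qquad(|k|\le t),
  \end{equation}
  since $D\le m/2\le S$ and $y\mapsto(5S/y)^y$ increases on $(0,S]$.

  \emph{Step 3: the pairing.} Choose the sign so that $w_{\pm t}\ne0$, and put
  $\psi(k)=\varphi(k)(t\pm k)/(2t)$. Then $\deg\psi\le m$, $\psi(\pm t)=1$ and
  $\psi(\mp t)=0$. The linear factor has modulus at most $1$ for $|k|\le t$,
  and at most $H$ for $|k|\le N$. Since $w_k=0$ for $|k|<t$ and
  $|w_{\pm t}|\ge1$, the bounds \eqref{eq:outside} and \eqref{eq:inside} give
  \[
    \bigl|\E[\psi(K)w_K]\bigr|\ge\beta_t-H^{-7}\beta_t\|W\|_1\ge\frac{\beta_t}2,
    \qquad
    \E[\psi(K)^2]\le\Bigl(\frac{10S}m\Bigr)^m+\frac n{H^{14}}
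    \le2\Bigl(\frac{10S}m\Bigr)^m .
  \]
  Put $Q=\max_{j\le m}\rho^{-j}|\widehat W(j)|$. Since $m\le S$,
  \[
    \sum_{j\le m}\binom nj\widehat W(j)^2\le Q^2\sum_{j\le m}\frac{S^j}{j!}
    \le Q^2\Bigl(\frac Sm\Bigr)^m\sum_{j\le m}\frac{m^j}{j!}
    \le Q^2\Bigl(\frac{eS}m\Bigr)^m .
  \]
  Lemma~\ref{lem:fourier}(b) now yields
  $\beta_t^2\le8(10e)^m(S/m)^{2m}Q^2$. Finally $8(10e)^m\le6^{2m}$, because
  $m\ge8$.
\end{proof}

\section{The upper estimate}\label{sec:upper}
By \eqref{eq:vanishing}, we may subtract any polynomial of degree below $r$
from the factor that multiplies $U$ in the integral for $\widehat{BU}(j)$. We
choose it so that the difference is divisible by $A$ in a small disk. This
brings in the gap of $AU$.

\subsection{Removing nearby zeros}
We need a standard minimum-modulus estimate; compare~\cite{Lev96}.

\begin{lemma}[Nearby zeros]\label{lem:zeros}
  Let $\sigma,E>0$. Let $a$ be holomorphic on $|x|\le13\sigma$, with
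  $|a|\le e^E$ there, and suppose that $|a(x_0)|\ge e^{-E}$ for some
  $|x_0|\le\sigma$. Then
  \[
    a(x)=g(x)\prod_{\nu=1}^s\frac{x-x_\nu}\sigma ,
  \]
  where $s\le3E$, $|x_\nu|\le5\sigma$, and $g$ is holomorphic with
  $|g|\ge e^{-17E}$ on $|x|\le\sigma$.
\end{lemma}
\begin{proof}
  Let $x_1,\ldots,x_s$ be the zeros of $a$ in $|x-x_0|\le4\sigma$, with
  multiplicity. On $|x|=13\sigma$ each factor of the product has modulus at
  least $8$. By the maximum principle, $|g|\le8^{-s}e^E$ on $|x|\le13\sigma$.
  Also $|g(x_0)|\ge4^{-s}e^{-E}$. Hence $2^s\le e^{2E}$, which gives $s\le3E$
  and $|g(x_0)|\ge e^{-5E}$. The function $E-\log|g|$ is nonnegative and
  harmonic on $|x-x_0|\le4\sigma$, and is at most $6E$ at $x_0$. By Harnack's
  inequality, it is at most $18E$ on $|x-x_0|\le2\sigma$. This disk contains
  $|x|\le\sigma$.
\end{proof}

\subsection{One gap controls every multiplier}

\begin{proposition}[Upper estimate]\label{prop:upper}
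  There is an absolute constant $C_1$ with the following property. Let $A$ and
  $B$ be multipliers of degree at most $d$. Let $0<\rho\le1/10$, put
  $S=n\rho^2$, and assume
  \begin{equation}\label{eq:hypotheses}
    d\rho\le\frac r{40},\qquad \frac\ell\rho\le\frac r{1000},\qquad
    r\le\frac S{400}.
  \end{equation}
  Let $t$ be an integer with $1\le t\le\min(\gap(AU),\rho n/52)$. Then, for
  every $j\le S/400$,
  \[
    |\widehat{BU}(j)|\le\beta_t\,\rho^j\Bigl(\frac{C_1r}S\Bigr)^{r/10}.
  \]
\end{proposition}
\begin{proof}
  Put $\sigma=\rho/13$, $\kappa=t/N$ and $\mu=\lfloor r/4\rfloor$. The
  hypotheses give $\kappa\le\sigma/2$, $\mu\ge r/5$, $H\le e^r$ and
  $\max(j,r)\le S/338=N\sigma^2$. Factors $e^{O(r)}$ can be absorbed in $C_1$,
  so it suffices to prove that
  \[
    \rho^{-j}|\widehat{BU}(j)|\le e^{O(r)}\Theta,\qquad\text{where}\quad
    \Theta=H\beta_t\Bigl(\frac{400r}S\Bigr)^{r/10}.
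  \]

  \emph{Step 1: factoring $A$.} On $|x|\le\rho$ we have $|z(x)|\le e^{3\rho}$.
  So $A(z(x))$ and $B(z(x))$ have modulus at most
  $e^{4\ell+3d\rho}\le e^{r/6}$ there. On the unit circle,
  $\log|A|\le4\ell$. Its mean over the circle is nonnegative by Jensen's
  formula, because the lowest nonzero coefficient of $A$ is an integer. The
  arc $\{z(iy):|y|\le\sigma\}$ has normalized length
  $\frac2\pi\arctan\sigma\ge\sigma/2$. It therefore contains a point where
  $\log|A|\ge-8\ell/\sigma\ge-r/6$. Lemma~\ref{lem:zeros}, with $E=r/6$, gives
  \[
    A(z(x))=g(x)\prod_{\nu=1}^s\frac{x-x_\nu}\sigma ,
  \]
  where $s\le r/2$, $|x_\nu|\le5\sigma$, and $|1/g|\le e^{3r}$ on
  $|x|\le\sigma$.

  \emph{Step 2: division with remainder.} Put
  \[
    p(x)=\Bigl(\frac x\rho\Bigr)^jB(z(x)),\qquad
    \Omega(x)=\Bigl(\frac{x-\kappa}\sigma\Bigr)^\mu
    \Bigl(\frac{x+\kappa}\sigma\Bigr)^\mu\prod_{\nu=1}^s\frac{x-x_\nu}\sigma .
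  \]
  Then $\deg\Omega\le r$, and $|p|\le e^r$ on $|x|\le\rho$. If
  $|\xi|\le5\sigma$, any function $h_0$ holomorphic on this disk can be
  written as $h_0(x)=h_0(\xi)+\frac{x-\xi}\sigma h_1(x)$. Since
  $|x-\xi|\ge8\sigma$ on the boundary, $\max|h_1|\le\max|h_0|$. Starting from
  $p$ and doing this once for each factor of $\Omega$, we obtain
  \[
    p=L+\Omega h,
  \]
  where $L$ is a polynomial of degree below $r$, and $h$ is holomorphic with
  $|h|\le e^r$ on $|x|\le\rho$. On that disk $|\Omega|\le18^r$, so
  $|L|\le e^{O(r)}$. By Lemma~\ref{lem:fourier}(c) and \eqref{eq:vanishing},
  \begin{equation}\label{eq:integral}
    \rho^{-j}\widehat{BU}(j)=\frac1{\pi i}\int_{-i\infty}^{i\infty}
    \frac{(p(x)-L(x))\,U(z(x))}{(1-x^2)^{N+1}}\,dx .
  \end{equation}

  \emph{Step 3: the saddle point.} Let $\Gamma$ be the path that runs straight
  from $-i\sigma$ to $\kappa$ and then to $i\sigma$. Put
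  \[
    \omega(x)=\frac{z(x)^t}{(1-x^2)^N}=(1-x)^{t-N}(1+x)^{-t-N},
    \qquad\text{so that}\qquad
    \frac{\omega'(x)}{\omega(x)}=\frac{2N(x-\kappa)}{1-x^2}.
  \]
  On $\Gamma$ we have $|(1-x^2)^{-1}-1|\le\frac1{10}$. Since
  $\kappa\le\sigma/2$, we also have
  $\operatorname{Re}\bigl((x-\kappa)^2\bigr)\le-\frac35|x-\kappa|^2$ there.
  Integrating $\omega'/\omega$ from $\kappa$ to $x\in\Gamma$ gives
  \[
    |\omega(x)|\le\omega(\kappa)\,e^{-N|x-\kappa|^2/2}.
  \]
  The number $\beta_t/\omega(\kappa)$ is the probability that a binomial
  variable with parameters $n$ and $(1+\kappa)/2$ equals its mean $N+t$. This
  is its most likely value, so $\omega(\kappa)\le(n+1)\beta_t\le H\beta_t$. As
  $y^\mu e^{-Ny^2/2}\le(\mu/N)^{\mu/2}$ for $y\ge0$, we conclude that
  \begin{equation}\label{eq:saddle}
    \Bigl|\frac{x-\kappa}\sigma\Bigr|^\mu|\omega(x)|
    \le H\beta_t\Bigl(\frac\mu{N\sigma^2}\Bigr)^{\mu/2}\le\Theta
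    \qquad(x\in\Gamma).
  \end{equation}

  \emph{Step 4: the middle of the integral.} For $|x|\le\sigma$, the numerator
  in \eqref{eq:integral} equals
  \[
    \Bigl(\frac{x-\kappa}\sigma\Bigr)^\mu\Bigl(\frac{x+\kappa}\sigma\Bigr)^\mu
    \frac{h(x)}{g(x)}\,(AU)(z(x)).
  \]
  Since $\gap(AU)\ge t$, we can write $AU=W_++W_-$, where $W_+$ has only
  exponents at least $t$ and $W_-$ has only exponents at most $-t$. Both
  resulting integrands are holomorphic on $|x|\le\sigma$.

  For $W_+$, move the segment $[-i\sigma,i\sigma]$ to $\Gamma$. There
  $|z(x)|\le1$, so $|W_+(z(x))|\le H^6|z(x)|^t$. Also $|x+\kappa|\le2\sigma$
  and $|h/g|\le e^{4r}$. By \eqref{eq:saddle}, this part is at most
  $e^{O(r)}\Theta$ in modulus. For $W_-$, move the segment to the mirror image
  of $\Gamma$, which passes through $-\kappa$. There
  $|W_-(z(x))|\,|1-x^2|^{-N}\le H^6|\omega(-x)|$, because $z(-x)=1/z(x)$. So
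  \eqref{eq:saddle}, applied at $-x$, gives the same bound.

  \emph{Step 5: the tails.} Let $x=iy$ with $|y|\ge\sigma$. Then $|z(x)|=1$,
  so $|U(z(x))|\le H^2$ and $|p(x)|\le H^4(|y|/\sigma)^j$. The maximum
  principle for $L(x)/x^r$ on $|x|\ge\sigma$ gives
  $|L(x)|\le e^{O(r)}(|y|/\sigma)^r$. Both $j$ and $r$ are at most
  $N\sigma^2$, and $y^{N\sigma^2}(1+y^2)^{-N}$ decreases for $y\ge\sigma$.
  Hence the tails of \eqref{eq:integral} contribute at most
  \[
    e^{O(r)}(1+\sigma^2)^{-N}\int_\R\frac{dy}{\pi(1+y^2)}
    =e^{O(r)}|\omega(i\sigma)|\le e^{O(r)}\Theta .
  \]
  The last inequality is \eqref{eq:saddle} at $x=i\sigma$, where
  $|x-\kappa|\ge\sigma$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The multiplier of least degree}

\begin{proposition}[A large deficit forces a small degree]\label{prop:core}
  There is an absolute constant $\Lambda_0$ such that the following holds for
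  $q$ and $r$ as in Section~\ref{sec:multipliers}. If
  $\Lambda:=r^3/(n\ell^2)\ge\Lambda_0$, then $\deg q<r/4$.
\end{proposition}
\begin{proof}
  We take $\Lambda_0$ large enough for each of the finitely many comparisons
  below. Since $r\le n$, we have $r/\ell\ge\sqrt\Lambda$. In particular $r$ is
  large, $\ell\le n/2$, and
  \[
    t_0:=\lceil6000\,\ell n/r\rceil\le N .
  \]
  Among the multipliers $A$ with $\gap(AU)\ge t_0$, choose one of least degree
  $d$. By Lemma~\ref{lem:siegel}, it exists and $d<4t_0$. Put $t=\gap(AU)$,
  and note that
  \begin{equation}\label{eq:level}
    300\,\ell n/t\le r/20 .
  \end{equation}

  Steps 1 and 2 show that $d\le r/4$. Suppose instead that $d>r/4$, and put
  \[
    \rho=\frac r{40d}<\frac1{10},\qquad S=n\rho^2,\qquad
    t_1=\lfloor\rho n/52\rfloor .
  \]
  From $d<4t_0$ we get $\rho\ge cr^2/(\ell n)$, and hence
  \begin{equation}\label{eq:ratios}
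    \frac{\rho r}\ell\ge c\Lambda,\qquad \frac Sr\ge c\Lambda,\qquad
    \frac{\rho n}{t_0}\ge c\Lambda .
  \end{equation}
  So \eqref{eq:hypotheses} holds and $C_1r\le S$. Since $52^2<3000$, we also
  have $t_1^2-t_0^2\ge\rho^2n^2/3000=nS/3000$.

  \emph{Step 1: the gap of $AU$ exceeds $t_1$.} Suppose that $t\le t_1$. By
  \eqref{eq:level}, Proposition~\ref{prop:lower} applies to $W=AU$ with
  $m=r/20$. At the level $j$ that it provides, apply
  Proposition~\ref{prop:upper} with $B=A$. Cancelling $\beta_t\rho^j$, we get
  \[
    \Bigl(\frac r{120S}\Bigr)^{r/20}\le\Bigl(\frac{C_1r}S\Bigr)^{r/10}.
  \]
  This says that $S/r\le120C_1^2$, contrary to \eqref{eq:ratios}. Hence
  $t>t_1$.

  \emph{Step 2: a shorter multiplier.} Apply Lemma~\ref{lem:siegel} with
  $\lfloor d/4\rfloor$, which lies between $d/5$ and $t_0$. It gives a
  multiplier $B$ with $\deg B<d$ and $t':=\gap(BU)\ge d/5$. By the minimality
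  of $d$, we have $t'<t_0$. Put $m=1500\,\ell n/d$. Then $m\ge300\,\ell n/t'$,
  and by \eqref{eq:ratios},
  \begin{equation}\label{eq:small}
    \frac mS=\frac{60000\,\ell}{\rho r}=O(1/\Lambda).
  \end{equation}
  So Proposition~\ref{prop:lower} applies to $W=BU$, and provides a level
  $j\le m\le S/400$. By Step~1, Proposition~\ref{prop:upper} applies at this
  level with $t_1$ in place of $t$. Using $C_1r\le S$ and then
  \eqref{eq:decay}, we get
  \[
    \beta_{t'}\Bigl(\frac m{6S}\Bigr)^m\le\beta_{t_1}
    \le\beta_{t'}\,e^{-S/3000}.
  \]
  Thus $(m/S)\log(6S/m)\ge1/3000$, contrary to \eqref{eq:small}. This
  contradiction proves that $d\le r/4$.

  \emph{Step 3: an exact recurrence.} Write $A(z)=\sum_{\nu=0}^da_\nu z^\nu$,
  and put $N'=N-d$ and $n'=2N'\ge n/2$. For $|k|\le N'$, the coefficient of
  $z^k$ in $AU$ is $(-1)^k\widetilde q(k)$, where
  \[
    \widetilde q(X)=\sum_{\nu=0}^d(-1)^\nu a_\nu\,q(X-\nu),\qquad
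    \deg\widetilde q\le n-r\le n'-r/2 .
  \]
  Now take Fourier coefficients on the cube of dimension $n'$. By
  Lemma~\ref{lem:fourier}(a), those of $AU$ vanish below level $r/2$. If
  $t\le N'$, then by \eqref{eq:level} Proposition~\ref{prop:lower} applies in
  dimension $n'$, with $\rho=1$ and $m=r/20$. It gives a nonzero coefficient
  at a level at most $r/20$, which is impossible.

  Hence $t>N'$. So $\widetilde q$ has $n'+1$ zeros, and it vanishes
  identically. The $d+1$ translates $q(X),\ldots,q(X-d)$ are therefore
  linearly dependent. Their span contains the backward differences of $q$ of
  orders $0,\ldots,d$. If $\deg q\ge d$, these are nonzero and have distinct
  degrees, so they are independent. Thus $\deg q<d\le r/4$.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  We may assume that $q\ne0$. Put $N=\lfloor n/2\rfloor$ and
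  $r=\lceil(\Lambda_0n)^{1/3}(3\log H)^{2/3}\rceil$, so that $r\le R$ for a
  suitable absolute $C$. If $\deg q>2N-r$, then $\deg q\ge n-r\ge n-R$.
  Otherwise $1\le r\le2N$, and Proposition~\ref{prop:core} applies to
  $q(X+N)$, with $2N$ in place of $n$ and $H^3\ge8$ in place of $H$. It gives
  $\deg q<r/4\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $F$ be nonconstant, and apply Theorem~\ref{thm:general} to $q_F$ with
  $H=n+1$. It gives $\min(\deg q_F,\,n-\deg q_F)\le R$. Since $\deg q_F>n/2$,
  this minimum is the deficit. So $\Delta(n)\le Cn^{1/3}(\log(n+1))^{2/3}$. It
  remains to note that $\log(n+1)\le2\log n$ for $n\ge2$, and that
  $\Delta(1)=0$.
\end{proof}

\emph{Effectivity.} All constants above are effective. We have not tried to
optimize them.

\section*{Disclosure of AI tools}
\addcontentsline{toc}{section}{Disclosure of AI tools}
The proof and the text were produced by Claude (Anthropic), working from the
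paper~\cite{SW26}. The proof given here has not been checked in a proof
assistant.

\end{document}
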